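\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}{Definition}[section]
\newcommand{\cI}{{\cal I}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\pf}{\noindent{\it Proof.}~~}
\newcommand{\QED}{~~Q.E.D.\medskip}

\title{\bf The Integrals of Motion for the Deformed $W$-Algebras\\
of Exceptional and Non-Simply-Laced Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feigin, Kojima, Shiraishi and Watanabe found commuting local and nonlocal
integrals of motion for the deformed Virasoro algebra. Their theorem is now known
for types $A$ and $D$. We extend it to $E_6,E_7,E_8$, and we construct commuting
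nonlocal integrals for every affine Cartan matrix. This proves a conjecture of
Jimbo and Kojima. We also treat the point $s=2$, which was left open for the
deformed Virasoro algebra.
\end{abstract}

\section{Introduction}

Our aim is to carry the integrals of motion of the deformed Virasoro algebra over
to all simply laced types, and to carry the nonlocal ones over to all affine types.

We begin with the background. The KdV hierarchy of an affine root system has
infinitely many local conservation laws, and B.~Feigin and E.~Frenkel \cite{FF}
showed that they survive quantization. For the Virasoro algebra, V.~Bazhanov,
S.~Lukyanov and A.~Zamolodchikov \cite{BLZ} added the nonlocal integrals of motion,
which are multiple integrals of screening currents. B.~Feigin, T.~Kojima,
J.~Shiraishi and H.~Watanabe \cite{FKSW} found versions $\cI_n$ and
$\cG_n,\cG_n^*$ of these families for the deformed Virasoro algebra \cite{SKAO}.
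Their main theorem is that these operators commute. The construction uses an
additional free field and a parameter $s\neq2$. At $s=2$, where the additional
field disappears, commutativity was left as a conjecture.

T.~Kojima and J.~Shiraishi \cite{KS} treated type $A_l$. B.~Feigin, M.~Jimbo and
E.~Mukhin identified these operators with coefficients of quantum toroidal transfer
matrices \cite{FJM1}, and corrected the direct proof for the nonlocal ones
\cite{FJM2}. Local integrals for most non-exceptional affine types were constructed
in \cite{FJMV}. M.~Jimbo and T.~Kojima wrote down nonlocal integrals for types
$A,D,E$ \cite{JK1}, and proved for $D_l$ that they commute with each other and with
the local ones \cite{JK2}. For $E_6,E_7,E_8$ the commutativity of the nonlocal
integrals is Conjecture~1 of \cite{JK1}. They also remark there that the direct
analogue of their formula fails for $B_l$ and $C_l$. We know of no earlier
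construction of deformed local integrals in type $E$.

We prove the following.
\begin{enumerate}
\item For $E_6,E_7,E_8$ there are explicit local integrals $\cI_n$, and all the
operators $\cI_n,\cG_n,\cG_n^*$ commute. For generic parameters $\cI_1$ has simple
spectrum in each degree (Theorems \ref{thm:II}, \ref{thm:simple}, \ref{thm:IG}).
The proof covers $D_l$ too.
\item For every affine Cartan matrix, twisted or not, there are explicit commuting
nonlocal integrals $\cG_n$ (Theorem \ref{thm:GG}). This contains the conjecture of
\cite{JK1}.
\item At $s=2$ the local integrals of \cite{FKSW} commute, as conjectured there. The
nonlocal ones need correction terms, which we determine (Theorem \ref{thm:V}).
\end{enumerate}
We do not construct $\cI_n$ or $\cG_n^*$ for non-simply-laced types, and we do not
study invariance under Dynkin automorphisms.

Once $\cI_1$ has simple spectrum, it is enough to show that each operator commutes
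with $\cI_1$. This device is familiar from Macdonald theory, and a reduction to the
first integrals is also indicated in \cite{FJM1}. The second result rests on a theta
function identity, whose type $A$ case goes back to A.~Odesskii and B.~Feigin
\cite{OF}. We use the induction on residues of \cite{FKSW}. It leaves a holomorphic
remainder, and we show that all Fourier coefficients of the remainder vanish.

Section 2 sets up the free fields and constructs the basic current. Sections 3 and 4
are devoted to the local and the nonlocal integrals. Section 5 deals with $s=2$.

\section{The Deformed $W$-Algebra}

Unless stated otherwise, $0<x<1$ and $0<{\rm Re}\,r<1$. We set
\[
q_1=x^{2r},\quad q_2=x^{2-2r},\quad p=q_1q_2=x^2,\quad \tau=q_2^{1/2},\quad
\kappa_k=x^{-k}(1-q_1^k)(1-q_2^k),
\]
\[
\Delta(y)=\frac{(1-q_1y/x)(1-q_2y/x)}{(1-y/x)(1-xy)}
=\exp\sum_{k>0}\frac{\kappa_k}{k}y^k,\qquad
\theta_q(y)=(y,q/y;q)_\infty ,
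\]
where $(y_1,\dots,y_n;q)_\infty=\prod_i\prod_{k\ge0}(1-q^ky_i)$. Note that
$\Delta(y)=\Delta(1/y)$. We write $\N=\Z_{\ge0}$ and $D=z\,d/dz$. The sign $\oint$
includes the measure $dz/2\pi\sqrt{-1}z$ for each variable, and residues are taken
against $dz/z$. In proofs we take $r$ real and irrational; the results on integrals
extend to all $r$ by analyticity.

\subsection{Free Field Realization}

Let $\mathfrak g$ be of type $D_l$ $(l\ge4)$ or $E_l$ $(l=6,7,8)$, with simple roots
$\alpha_1,\dots,\alpha_l$ in Bourbaki's numbering and Weyl group $W$. Let $\alpha_0$
be minus the highest root, $c_{ij}=(\alpha_i,\alpha_j)$, and
$\sum_{i=0}^la_i\alpha_i=0$ with $a_0=1$. We write $i\sim j$ if $c_{ij}=-1$. Let
$C(\xi)$ be the matrix $(c_{ij})_{i,j=0}^l$ with diagonal entries replaced by
$\xi+\xi^{-1}$. As in \cite{FR,FJMV,JK2}, we take oscillators with nonzero
commutators
\[
[y_{i,k},y_{j,-k}]=-\frac{\kappa_k}{k}\,\bigl(C(x^k)^{-1}\bigr)_{ij}
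\qquad(0\le i,j\le l,\ k>0).
\]
They act on ${\cal F}={\mathbb C}[y_{i,-k}]=\bigoplus_d{\cal F}_d$, where
$\deg y_{i,-k}=k$. For $u\in({\mathbb C}^\times)^{l+1}$ we set
\[
Y_i(z)=u_i\exp\sum_{k\ne0}y_{i,k}z^{-k},\qquad
A_i(z)=Y_i(xz)Y_i(z/x)\prod_{j\sim i}Y_j(z)^{-1}.
\]

A {\it monomial} is a finite product of factors $Y_i(a)^{\pm1}$. It is
{\it dominant} if it has no negative power of any $Y_i(a)$ with $i\ne0$. We give
$Y_i(a)$ the fundamental weight $\varpi_i$, with $\varpi_0=0$. A {\it symbol} is a
finite sum $\sum P_m\,m$ over distinct monomials, where $P_m$ is a polynomial in the
$D^k\log Y_i(a)$, $k\ge1$. The points $a$ which occur form its {\it support}.
Symbols are multiplied commutatively, as functionals of arbitrary non-vanishing
holomorphic functions $Y_i$. When the points depend on a parameter, we expand by
Taylor's formula.

A symbol acts on $\cal F$ through normal ordering. We denote the analytically
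continued operator product by $\star$. For monomials
$m\star m'=\langle m,m'\rangle\,mm'$ with a scalar factor, and the general case
follows by differentiating in the points. Thus
\begin{equation}\label{subst}
X\star m'=m'\cdot X\big|_{Y_j(a)\to\langle Y_j(a),m'\rangle Y_j(a)} .
\end{equation}
In particular, zeros and regularity of a family of symbols persist when we attach
further factors at generic points.

We abbreviate $Y_{i,k}=Y_i(x^{-k}z)$, $A_{i,k}=A_i(x^{-k}z)$ and $X[k]=X(x^{-k}z)$.
To a monomial in the $Y_{i,k}$ we attach a vector $m(\xi)$, additively, by sending
$Y_{i,k}$ to $\xi^{-k}$ times the $i$-th unit vector. With
$g(m,m')={}^tm(\xi^{-1})\,C(\xi)^{-1}m'(\xi)$ we have
\begin{gather}
\langle m(z),m'(w)\rangle
=\exp\Bigl(-\sum_{k>0}\frac{\kappa_k}{k}\,g(m,m')\big|_{\xi=x^k}(w/z)^k\Bigr),
\label{contr}\\
\langle Y_i(z),A_j(w)^{-1}\rangle=\langle A_j(w)^{-1},Y_i(z)\rangle
=\Delta(w/z)^{\delta_{ij}}.\label{YA}
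\end{gather}

\subsection{Screening Currents}

Let $S_i(w)$ be the exponential of oscillators determined by
\[
A_i(w)=u^{\alpha_i}S_i(q_1^{-1/2}w)/S_i(q_1^{1/2}w),\qquad
u^{\alpha_i}=\prod_ju_j^{c_{ji}}.
\]
It commutes with $Y_j(z)$ for $j\ne i$, and
\begin{equation}\label{YS}
\tau\langle Y_i(z),S_i(w)\rangle=\tau^{-1}\langle S_i(w),Y_i(z)\rangle=\phi(w/z),
\qquad \phi(y)=\frac{\tau-y}{1-\tau y}.
\end{equation}
Let $\rho_{i,w}$ be the substitution $Y_i(z)\to\phi(w/z)Y_i(z)$. Define
$A_i^{(k)}(w)$, $k\in\Z$, by $A_i^{(0)}=1$ and
$A_i^{(k+1)}(w)=A_i^{(k)}(w)A_i(q_1^{k+1/2}w)^{-1}$.

\begin{df}
A symbol $X$ is $i$-screened if, for each $w_0\ne0$ and all large $L$,
\[
{\cal R}_i(X;w)=\sum_{|k|\le L}A_i^{(k)}(w)\,\rho_{i,q_1^kw}(X)
\]
is regular at $w=w_0$, and the same holds with $q_1$ and $q_2$ exchanged. It is
screened if it is $i$-screened for all $i\ne0$.
\end{df}
If the support of $X$ lies in $x^\Z z$, the poles of $\rho_{i,w}(X)$ lie in
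$q_1^{\pm1/2}x^\Z z$. The first condition then says that
\begin{equation}\label{reg}
\rho_{i,q_1^{1/2}v}(X)+A_i(v)\,\rho_{i,q_1^{-1/2}v}(X)
\quad\mbox{is regular at } v\in x^\Z z .
\end{equation}

\begin{prop}\label{prop:scr}
The following are $i$-screened.
\begin{enumerate}
\item[(1)] A symbol free of $Y_i$, and its product with an $i$-screened symbol.
\item[(2)] $t_i(a)=Y_i(a)\bigl(1+A_i(a/x)^{-1}\bigr)$.
\item[(3)] $X(z)\star X'(z')$, for $i$-screened $X,X'$ and generic $z'/z$.
\item[(4)] The Laurent coefficients of a meromorphic family of $i$-screened symbols.
\end{enumerate}
\end{prop}
\pf
(1) is clear. In (2) take $a=x$. The singular terms of (\ref{reg}) are
\[
\frac{Y_i(x)}{1-v}\Bigl(\tau-\frac v\tau
+\frac{A_i(v)}{A_i(1)}\Bigl(\frac1\tau-\tau v\Bigr)\Bigr),
\]
and this is regular at $v=1$.

For (3), we have $\phi(q_1^{1/2}y)/\phi(q_1^{-1/2}y)=\Delta(y)$. By (\ref{subst})
and (\ref{YA}) this gives
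\[
{\cal R}_i(X\star X';w)={\cal R}_i(X;w)\star\rho_{i,w}(X')
=\rho_{i,w}(X)\star{\cal R}_i(X';w).
\]
The first expression is regular at the possible poles coming from $X$, and the
second at those coming from $X'$.

For (4), regularity at $w_0$ means that the integrals of $(w-w_0)^j{\cal R}_i$,
$j\ge0$, over a fixed small circle vanish. These identities can be expanded in the
parameter.\QED

Dividing $t_i(a)\star t_i(b)$ by $\langle Y_i(a),Y_i(b)\rangle$, we get the
$i$-screened symbol
\begin{equation}\label{block}
B_i(a,b)=Y_i(a)Y_i(b)\Bigl(1+\frac{\Delta(xb/a)}{A_i(a/x)}
+\frac{\Delta(xa/b)}{A_i(b/x)}+\frac1{A_i(a/x)A_i(b/x)}\Bigr).
\end{equation}
The next proposition adapts an argument of E.~Frenkel and E.~Mukhin \cite{FM} for
$q$-characters.

\begin{prop}\label{prop:dom}
A nonzero screened symbol with support in $x^\Z z\cup q_1x^\Z z$ contains a dominant
monomial.
\end{prop}
\pf
Take a term $P_m\,m$ of maximal weight, and suppose that $m$ contains $Y_i(a)^{-n}$
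with $i\ne0$, $n>0$. Let first $a\in x^\Z z$, and consider ${\cal R}_i$ at
$w_0=\tau a$. Only the summands $k=0,1,2$ can be singular there, and those with
$k>0$ do not contain $m$, by maximality. Hence $\rho_{i,w}(P_m\,m)$ is regular at
$w_0$. But $\rho_{i,w}(m)$ has a pole of order $n$, since $q_2a$ is not in the
support, and $\rho_{i,w}$ does not change the part of highest degree of $P_m$. This
is a contradiction.

If $a\in q_1x^\Z z$, the support lies in $x^\Z a\cup q_2x^\Z a$, and we exchange
$q_1$ and $q_2$.\QED

\subsection{The Current $\cT(z)$}

We fix a node $o$, an integer $s$, a monomial $\Lambda$, a list $\cal A$ and a word
as follows.
\[
\begin{array}{c|c|c|l|l}
 &o&s&\Lambda&{\cal A}\\ \hline
D_l&1&l-2&Y_{1,0}Y_{0,2}^{-1}&1,\ 2s+1\\
E_6&1&3&Y_{1,0}Y_{0,4}^{-1}&1,\ 7\\
E_7&7&4&Y_{7,0}Y_{0,6}^{-1}&1,\ 9,\ 17\\
E_8&8&5&Y_{8,0}Y_{0,1}^{-1}Y_{0,11}^{-1}&1,\ 11,\ 19,\ 29
\end{array}
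\]
\[
\begin{array}{ll}
D_l:&1|2|\cdots|l-2|l-1,l|l-2|\cdots|2|0\\
E_6:&1|3|4|25|46|35|4|2|0\\
E_7:&7|6|5|4|23|14|35|46|25|4|3|1|0\\
E_8:&8|7|6|5|4|23|14|35|46|257|468|357|146|235
\end{array}
\]
The path from $o$ to the branch node of $\mathfrak g$ has $s$ nodes. We put
$\varpi=\varpi_o$ and $\mu=p^s$.

We use the description of the extremal monomials in the $q$-character of a
fundamental module \cite{C,FM}. {\it There are monomials $m_\beta$
$(\beta\in W\varpi)$ with $m_\varpi=\Lambda$ and the following property. If $i\ne0$
and $(\beta,\alpha_i)=n\ge0$, then the $Y_i$-part of $m_\beta$ has the form
$Y_{i,k_1}\cdots Y_{i,k_n}$, and}
\begin{equation}\label{rule}
m_{\beta-n\alpha_i}=m_\beta\,A_{i,k_1+1}^{-1}\cdots A_{i,k_n+1}^{-1}.
\end{equation}
The cited statement has $Y_0=1$. It lifts to our setting because the $A_{i,k}$ with
$i\neq 0$ remain multiplicatively independent when $Y_0=1$.

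Multiply $\Lambda$ successively by the $A_{i,k}^{-1}$, with $i$ in the $k$-th block
of the word. Every step with $i\ne0$ is an instance of (\ref{rule}). For
$D_l,E_6,E_7$ we reach $m_{\varpi+\alpha_0}$, and the last letter turns it into
$\Lambda[2s]$. For $E_8$ we reach
$m_{\alpha_4}=Y_{4,14}^2Y_{2,15}^{-1}Y_{3,15}^{-1}Y_{5,15}^{-1}$.

For $E_8$ let $b_i$ be the distance from $i$ to the node $4$. Passing from $\alpha_i$
to a neighbour $\alpha_j$ through $\alpha_i+\alpha_j$, we find by induction on $b_i$
\begin{equation}\label{simple}
m_{\alpha_i}=Y_{i,14-b_i}Y_{i,14+b_i}\prod_{j\sim i}Y_{j,15\pm b_i}^{-1}
\qquad(i\ne0),
\end{equation}
with the sign $+$ for $b_j<b_i$ and $-$ for $b_j>b_i$. The involution
$Y_{i,k}\to Y_{i,30-k}^{-1}$ respects (\ref{rule}) and sends $m_{\alpha_4}$ to
$m_{-\alpha_4}$. So it sends every $m_\beta$ to $m_{-\beta}$, and
$m_{\alpha_0}=Y_{0,19}Y_{0,29}Y_{8,30}^{-1}$. Thus the right side of (\ref{simple})
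for $i=0$ is $m_{\alpha_0}[-10]$. Multiplying the right side of (\ref{simple}) by
$A_{i,15+b_i}^{-1}$, we get
\[
n_i=Y_{i,14-b_i}Y_{i,16+b_i}^{-1}\prod_{j\sim i,\ b_j>b_i}Y_{j,15+b_i}Y_{j,15-b_i}^{-1}
\qquad(0\le i\le8).
\]
For $i\ne4$, multiplying by $A_{i,15-b_i}^{-1}$ instead gives $n_{i'}$, where $i'$ is
the neighbour of $i$ nearer to $4$. Define $\gamma,\gamma_0$ by
$\Delta(xe^\epsilon)=-\gamma/\epsilon+\gamma_0+O(\epsilon)$.

\begin{df}
We set $\cT(z)=T(z)+K(z)$. For $D_l,E_6,E_7$ we take
$T=\sum_{\beta\in W\varpi}m_\beta$ and $K=0$. For $E_8$ we take
\[
T=\sum_{\beta\in W\varpi}m_\beta+\sum_{i\ne0,4}\Delta(x^{2b_i+1})\,n_i
+(2\gamma_0-\gamma D\log A_{4,15})\,n_4,\qquad K=\Delta(x^{11})\,n_0 .
\]
\end{df}
For $Y_0=1$, $T$ is a fundamental $qq$-character in the sense of N.~Nekrasov
\cite{N}. For $D_l$ its periodic extension to the node $0$ is due to \cite{FJMV}.
Periodic monomial crystals appear in \cite{HN}.

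The {\it content} of a monomial $m$ of $T$ is the list of $k$ such that
$A_{o,k}^{-1}$ occurs in $m/\Lambda$. We write
$[n]=(\xi^n-\xi^{-n})/(\xi-\xi^{-1})$.

\begin{prop}\label{prop:T}
\begin{enumerate}
\item[(1)] The content of $m_\beta$ is an initial segment of $\cal A$.
\item[(2)] $T$ and $K$ are screened. The current $\cT$ becomes $0$-screened when its
terms are shifted by suitable powers of $\mu$.
\item[(3)] $g(\Lambda,\Lambda)=[s-1]/[s]$. For $E_8$ we also have
\[
g(\Lambda,n_0)=g(n_0,\Lambda)=g(\Lambda,\Lambda)-\xi-\xi^{-1},\qquad
g(n_0,n_0)=g(\Lambda,\Lambda)-\xi^{11}-\xi^{-11}.
\]
\end{enumerate}
\end{prop}
\pf
(1) The coefficient of $\alpha_o$ divides $W\varpi$ into levels of sizes
$1+(2l-2)+1$, $1+16+10$, $1+27+27+1$ and $1+56+126+56+1$. Each level is one orbit of
the simple reflections at the nodes other than $o$, so the content is constant on
it. For $E_8$ we read it from the $Y_0$-parts of
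$m_{\alpha_8},m_{\alpha_4},m_{-\alpha_8},m_{\alpha_0}$. For the other types it
follows by induction from (\ref{glue}) below, since the word contains $o$ only in
its first block.

(2) We claim that $m_\beta$ is free of $Y_0$ if $(\beta,\alpha_0)=0$. We also claim
that, if $(\beta,\alpha_0)=1$, its $Y_0$-part is a single $Y_{0,k}$ and
\begin{equation}\label{glue}
m_\beta A_{0,k+1}^{-1}=m_{\beta-\alpha_0}[2s].
\end{equation}
Each of these two sets of weights is one orbit of the simple reflections fixing
$\alpha_0$. By (\ref{rule}), these reflections preserve the claims. It remains to
check one weight in each set. For $D_l,E_6,E_7$ such weights occur along the word,
and for $E_8$ we take $\alpha_4$ and $-\alpha_8$.

Now fix $i$, $0\le i\le l$. By (\ref{rule}) and (\ref{glue}), the $m_\beta$ with
$(\beta,\alpha_i)=\pm1$ pair up into symbols $t_i(a)$ times factors free of $Y_i$,
after a shift if $i=0$. Those with $(\beta,\alpha_i)=0$ are free of $Y_i$. This
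settles $D_l,E_6,E_7$.

For $E_8$ the remaining terms containing $Y_i$ are those with the monomials
$m_{\pm\alpha_i}$, $n_i$, $n_{i'}$. For $i=0$ we use $m_{\pm\alpha_0}[\mp10]$. Compare
their sum with $B_i(x^{b_i-14}z,x^{-b_i-14}e^\epsilon z)$, multiplied by the last
product in (\ref{simple}). For $b_i\ge2$ the sum is the value at $\epsilon=0$, and for
$b_i=0$ it is the limit. For $b_i=1$ the coefficient of $\epsilon^0$ contains
$(\gamma_0+\gamma D\log Y_{i,15})n_4$, and it differs from the sum by a symbol free
of $Y_i$. Proposition \ref{prop:scr} applies in each case.

(3) We have $g(Y_{i,k},A_{j,k'})=\delta_{ij}\xi^{k-k'}$. Write $\Lambda/\Lambda[2s]$ as
a product of the $A_{j,k}$. For this we use the word, or for $E_8$ the relation
$\Lambda[10]=n_8A_{0,20}^{-1}$, where $n_8$ has content $1,19$. We get
$(1-\xi^{-2s})g(\Lambda,\Lambda)=\xi^{-1}-\xi^{1-2s}$. The other formulae follow from
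$n_0=n_8A_{0,10}A_{0,20}^{-1}$.\QED

\section{Local Integrals of Motion $\cI_n$}

\subsection{Local Integrals of Motion}

We use the elliptic function
\[
h(y)=\frac{\theta_\mu(y)\,\theta_\mu(y/p)}{\theta_\mu(y/q_1)\,\theta_\mu(y/q_2)}
=\prod_{k\in\Z}\Delta(\mu^ky/x)^{-1}.
\]
\begin{df}
For $n\ge1$ the local integral of motion is
\[
\cI_n=\oint_{|z_1|=\dots=|z_n|=1}\Phi(z_1,\dots,z_n),\qquad
\Phi=\prod_{j<k}h(z_k/z_j)\;\cT(z_1)\star\dots\star\cT(z_n).
\]
\end{df}
Proposition \ref{prop:poles} below shows that $\Phi$ is regular on the contour. The
operator $\cI_n$ preserves each ${\cal F}_d$. For $D_l$ it is the operator of
\cite{FJMV,JK2}. Here are the {\bf main results} of this section.

\begin{thm}\label{thm:II}
We have $[\cI_m,\cI_n]=0$ for all $m,n\ge1$.
\end{thm}
\begin{thm}\label{thm:simple}
For each $d$, the eigenvalues of $\cI_1$ on ${\cal F}_d$ are distinct for generic
$(x,r,u)$.
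\end{thm}

\subsection{Zeros and Poles of the Integrand}

Write $\Phi=\sum\Phi_{P_1\cdots P_n}$, where $P_j\in\{T,K\}$ is the current placed at
$z_j$. We call $P_j$ the type of $z_j$. We introduce sets, symmetric in their two
indices:
\begin{gather*}
\Sigma_{TT}=\N,\qquad\Sigma_{TK}=\N\setminus\{0\},\qquad\Sigma_{KK}=\N\setminus\{1\},\\
{\cal E}_{TT}=\{x^{k+1}\mid k\in{\cal A}\},\qquad {\cal E}_{TK}=\{1,p\},\qquad
{\cal E}_{KK}=\{\mu,p\mu\}.
\end{gather*}
Thus ${\cal E}_{TT}\subset p\mu^\N$, except that
${\cal E}_{TT}=\{p,p\mu,\mu^2,\mu^3\}$ for $E_8$.

\begin{prop}\label{prop:poles}
$\Phi_{P_1\cdots P_n}$ is invariant under simultaneous permutations of variables and
types. Let $y$ be the ratio of two variables of types $P,Q$.
\begin{enumerate}
\item[(1)] The only poles are simple ones at $y^{\pm1}=q_i\mu^k$, with $i=1,2$ and
$k\in\Sigma_{PQ}$.
\item[(2)] There is a zero at each $y\in(\mu^\N\cup p\mu^\N)\setminus{\cal E}_{PQ}$.
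\item[(3)] For $c=p\mu^j\in{\cal E}_{TT}$, the poles of
$\Phi_{TTT\cdots}(z,cz,w,\dots)$ at $w=q_i\mu^kz$, $0\le k\le j$, are at most simple.
\item[(4)] For $E_8$ we have
\begin{align*}
\Phi_{TT\cdots}(z/\mu,\mu z,\dots)&=-\Phi_{KT\cdots}(z,z,\dots),\\
\Phi_{TT\cdots}(z/\mu,\mu^2z,\dots)&=-\Phi_{KK\cdots}(z,\mu z,\dots).
\end{align*}
\end{enumerate}
\end{prop}
\pf
By (\ref{subst}) and the periodicity of $h$, we may omit the variables which are not
mentioned. Put
\[
\sigma_{PQ}(y)=\prod_{k\in\Sigma_{PQ}}\Delta(x\mu^ky)^{-1}\Delta(x\mu^k/y)^{-1},
\qquad\sigma=\sigma_{TT}.
\]
Its zeros are $y^{\pm1}=\mu^k,p\mu^k$ and its poles are $y^{\pm1}=q_i\mu^k$, with
$k\in\Sigma_{PQ}$. Let $y=w/z$. From (\ref{contr}) and Proposition \ref{prop:T}(3),
\[
\Phi_{TK}=\sigma_{TK}(y)T(z)K(w),\qquad\Phi_{KK}=\sigma_{KK}(y)K(z)K(w),\qquad
\Phi_{TT}=\sigma(y)F,
\]
where $F=T(z)\star T(w)/\langle\Lambda(z),\Lambda(w)\rangle$. By (\ref{YA}), $F$ is
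symmetric, and its poles lie in $x^\Z\cup q_1^{\pm1}x^\Z$. For (1) and (2) it suffices
to show that $F$ has only simple poles, at $y^{\pm1}\in{\cal E}_{TT}$.

The leading Laurent coefficient of $F$ at a pole $y=c$ is screened, so it contains a
dominant monomial. Ignore $Y_0$ for the moment. A monomial $m\ne\Lambda$ of $T$ is
$\Lambda$ times a nonempty product of $A_{i,k}^{-1}$ with $k\ge1$. Hence its factors
$Y_{i,k}$ with the largest $k$ have negative exponents, and a product of two such
monomials is never dominant. The term $\Lambda(z)\Lambda(w)$ has coefficient $1$. Up to
symmetry, we are left with $\Lambda(z)m(cz)$, where the only negative factor of $m$ is
$Y_{o,k+1}^{-1}$ and $c=x^{k+1}$.

If $m=m_\beta$, then $k$ is the last element of its content, and $\beta$ is the
highest weight of its level. The only other possibility is $m=n_8$, $k=19$. No
$m_\beta$ gives $k=19$ for $E_8$, because $m_{-\alpha_8}$ has two negative factors. So
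$k\in\cal A$, and $k$ determines $m$. The coefficient of $\Lambda(z)m(w)$ in $F$ is the
coefficient of $m$ in $T$ times $\prod_{k'}\Delta(x^{-k'}y)$, with $k'$ running over the
content. Its pole at $c$ is simple. This proves (1) and (2).

(3) The screened symbol $\Phi_{TT}(z,cz)$ has the single dominant monomial
$\Lambda(z)m(cz)$, and $m$ has content $1,1+2s,\dots,1+2sj$. So the only dominant term
of $\Phi_{TTT}(z,cz,w)$ near the points in question has a coefficient proportional to
\[
\sigma(y)\,\sigma(y/c)\prod_{k=0}^j\Delta\bigl(y/(x\mu^k)\bigr).
\]
The last product vanishes at $y=q_i\mu^k$, so this coefficient has simple poles there.
Proposition \ref{prop:dom} excludes poles of higher order.

(4) Both sides are screened, so we compare dominant monomials. They are
$\Lambda(z)n_0(z)$ in the first identity and $n_0(z)n_0(\mu z)$ in the second. We must
check that the following two sums vanish as $y\to1$:
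\begin{gather*}
\Delta(x^9)\Delta(x^{19})\,\sigma(\mu^2y)\Delta(xy)
+\Delta(x^{11})\,\sigma(y)\Delta(xy)\Delta(x/y),\\
\Delta(x^{11})\Delta(x^{19})\Delta(x^{29})\,\sigma(\mu^3y)\Delta(xy)
+\Delta(x^{11})^2\Delta(x^{21})\,\sigma(\mu y)\Delta(x/y).
\end{gather*}
This follows from $\sigma(\mu y)=\sigma(y)\Delta(xy)/\Delta(x^9y)$ and
$\Delta(x/y)/\Delta(xy)\to-1$.\QED

Let $u^m$ be the value of $m$ at $Y_i=u_i$. The vacuum eigenvalue of $\cI_n$ has the
highest term $(u^\Lambda)^n\oint\prod_{j<k}\sigma(z_k/z_j)$, and the integral is
positive for real $r$. So the $\cI_n$ are linearly independent as functions of $u$.

\subsection{Proof of $[\cI_1,\cI_n]=0$}\label{sec:I1In}

Put $e=1/h$. It has zeros at $q_i\mu^\Z$, and it satisfies $e(p/y)=e(y)$. It has simple
poles at $\mu^\Z$ and $p\mu^\Z$, with residues which we call $\varepsilon$ and
$-\varepsilon$. The residues of the elliptic function $\zeta\mapsto\prod_ke(z_k/\zeta)$
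sum to zero, so
\begin{equation}\label{ell}
\sum_j\prod_{k\ne j}e(z_k/z_j)=\sum_j\prod_{k\ne j}e(z_j/z_k).
\end{equation}
By Proposition \ref{prop:poles}(1), we may integrate the variables of type $P$ over the
circle of radius $R_P$, where $R_T=1$ and $R_K=x^5$. For a cluster $P(z)Q(cz)$ we set
\[
[P(z)Q(cz)]^\pm_R=\sum\oint_{|z|=R}\oint\Phi_{PQ\cdots}(z,cz,w_1,w_2,\dots)
\prod_ke\bigl((w_k/z)^{\pm1}\bigr).
\]
Here $\Phi$ has $n+1$ arguments, the sum is over the types of the $w_k$, and each $w_k$
runs over the circle of its type. We use the same notation for clusters of three.

The operator $\cI_1\cI_n$ is the integral of $\Phi(z_0,\dots,z_n)\prod_{j>0}e(z_j/z_0)$
with $|z_0|$ large. The operator $\cI_n\cI_1$ is the integral of
$\Phi(z_0,\dots,z_n)\prod_{j>0}e(z_0/z_j)$ with $|z_0|$ small. In both, move $z_0$ to the
circle of its type. The resulting integrals agree, by symmetry and (\ref{ell}). The
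poles of $\Phi$ met on the way are cancelled by zeros of $e$, and the poles of $e$
survive only on ${\cal E}_{PQ}$. Using $e(p/y)=e(y)$, we obtain
\begin{align}
\frac{[\cI_1,\cI_n]}{n\varepsilon}
={}&\sum_{c\in p\mu^\Z}\Bigl([P(z)Q(cz)]^+_{R_Q/c}-[P(z)Q(cz)]^+_{R_P}\Bigr)\notag\\
&-\sum_{c\in\mu^\Z}\Bigl([P(z)Q(cz)]^+_{R_Q/c}-[P(z)Q(cz)]^-_{R_P}\Bigr),\label{comm}
\end{align}
where the sums run over $P,Q$ and $c\in{\cal E}_{PQ}$ with $c<R_Q/R_P$.

We first treat the simpler types $D_l,E_6,E_7$. Only $P=Q=T$ and $c=p\mu^j$ occur. We
must show that the integrand is regular for $c\le|y|\le1$, where $y=w_k/z$. The poles
of $\Phi$ in this range lie in $q_i\mu^\Z$. They are simple by Proposition
\ref{prop:poles}(3), so $e(y)$ cancels them. At a pole of $e(y)$, either $y$ or $c/y$ is
in $\mu^\N$, and $\Phi$ vanishes. Hence $[\cI_1,\cI_n]=0$.

For $E_8$ put $U=K(z)T(z)$, $V=K(z)K(\mu z)$ and $Z=K(z)T(z)T(pz)$. By Proposition
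\ref{prop:poles}(4), the second sum in (\ref{comm}) is
\[
\bigl([U]^+_1-[U]^+_{1/\mu}\bigr)+\bigl([V]^+_{x^{-5}}-[V]^+_{1/\mu^2}\bigr)
-\bigl([U]^-_{x^5}-[U]^-_{\mu}\bigr)-\bigl([V]^-_{x^5}-[V]^-_{\mu}\bigr).
\]
So (\ref{comm}) is a sum of integrals over boundaries of annuli. The table lists them,
with one more annulus needed below. The middle columns give the range of $\log_x|y|$,
where $y=(w/z)^{\pm1}$ and $w$ is one of the remaining variables.
\[
\begin{array}{l|c|c|c|c|l}
\mbox{cluster}&\pm&\log_x|z|&w\mbox{ of type }T&w\mbox{ of type }K&\mbox{pole}\\ \hline
T(z)T(pz)&+&[-2,0]&[0,2]&[5,7]&\\
T(z)T(p\mu z)&+&[-12,0]&[0,12]&[5,17]&\\
K(z)K(p\mu z)&+&[-7,5]&[-5,7]&[0,12]&\\
K(z)T(pz)&+&[-2,5]&[-5,2]&[0,7]&T,\ y=1\\
U&+&[-10,0]&[0,10]&[5,15]&T,\ y=p\\
V&+&[-20,-5]&[5,20]&[10,25]&\\
U,\ V&-&[5,10]&[5,10]&[0,5]&\\
Z&+&[-2,0]&[0,2]&[5,7]&
\end{array}
\]
By Proposition \ref{prop:poles}(1), the poles of $\Phi$ in these ranges lie in
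$q_i\mu^\Z$. Each comes from only one member of the cluster, except in the situation of
Proposition \ref{prop:poles}(3). So $e(y)$ cancels them all.

The poles of $e$ have exponents $0,2$ modulo $10$. By Proposition \ref{prop:poles}(2),
$\Phi$ vanishes when the ratio of two variables is $x^t$, with $t=0,10$ for the types
$TT$, with $t=10,12,20$ for $TK$, and with $t=0,2,20,22$ for $KK$. This removes every
pole of $e$ except the two in the last column. Their residues give
\[
\frac{[\cI_1,\cI_n]}{n\varepsilon}
=-(n-1)\varepsilon\,[Z]^+_1+(n-1)\varepsilon\,[Z]^+_{1/p},
\]
which is zero by the last row.\QED

\subsection{Proof of the Simplicity of the Spectrum}\label{sec:simple}

The discriminant of $\cI_1$ on ${\cal F}_d$ is real analytic in $(x,r,u)$, so we need
one point where it is nonzero. Take $x$ transcendental and let $\hbar=-\log q_2\to0$.
Then $\kappa_k=\hbar k(x^{-k}-x^k)+O(\hbar^2)$. After rescaling the generators of
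$\cal F$, all oscillators are of order $\hbar^{1/2}$, and
\[
\cI_1=\mbox{scalar}+\hbar H+O(\hbar^{3/2}).
\]
Here $H$ is the derivation of $\cal F$ which acts on the generators of degree $k$ by the
matrix $(\xi-\xi^{-1})M(\xi)$ at $\xi=x^k$, where
\[
M(\xi)=\sum_mc_m\,u^m\,m(\xi)\,g(m,\cdot\,).
\]
The sum is over the monomials of $\cT$, with $c_m=1$ except that $c_{n_4}=2$. Let
$\lambda_0(\xi),\dots,\lambda_l(\xi)$ be the eigenvalues of $M(\xi)/u^\Lambda$. The
eigenvalues of $H/u^\Lambda$ are $\sum n_{jk}(x^k-x^{-k})\lambda_j(x^k)$ with
$n_{jk}\in\N$. It suffices to show that the $(x^k-x^{-k})\lambda_j(x^k)$ are linearly
independent over $\Z$, as Puiseux series along some curve $u=u(t)$.

Order the nonzero nodes as $i_1=o,i_2,\dots,i_l$, so that $i_1,\dots,i_s$ is the path to
the branch node and each initial segment is connected. Take
$u^{\alpha_{i_j}}=t^{-N^j}$, with $N$ a large integer and $t\to0$. Let
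$\Lambda_0=\Lambda$. For $j\ge1$ let $\Lambda_j=m_\beta$, where $\varpi-\beta$ is the sum
of the simple roots on the path from $o$ to $i_j$. Write
$u^{\Lambda_j}/u^\Lambda=t^{\nu_j}$, so that $\nu_0=0$ and $N^j\le\nu_j<2N^j$ for $j\ge1$.

For any monomial $m\neq\Lambda$ of $\cT$, the simple roots occurring in
$\varpi-{\rm wt}\,m$ form a connected set containing $o$. Therefore, if $m(\xi)$ is
outside the span of $\Lambda_0(\xi),\dots,\Lambda_{j-1}(\xi)$, then $u^m/u^\Lambda$ has
order at least $\nu_j$, with equality only for $m=\Lambda_j$. By the Cauchy--Binet
formula, the elementary symmetric functions of the eigenvalues are
\[
E_{j+1}=G_j\,t^{\nu_0+\dots+\nu_j}+\mbox{higher terms},\qquad
G_j=\det\bigl(g(\Lambda_a,\Lambda_b)\bigr)_{a,b=0}^j .
\]
For $a,b\le s$ we have $\Lambda_a=\Lambda A_{i_1,1}^{-1}\cdots A_{i_a,a}^{-1}$, and
\begin{equation}\label{gram}
g(\Lambda_a,\Lambda_b)-\frac{[s-1]}{[s]}=0,\ -\xi^{-1},\ -\xi
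\qquad\mbox{for } a=b,\ a<b,\ a>b .
\end{equation}
Every principal $k\times k$ minor of this Gram matrix equals $[s-k]/[s]$. Hence
$G_j=[s-j-1]/[s]$ for $j\le s$. Moreover $E_s=O(t^{N^{s+1}})$, since all monomials other
than $\Lambda_0,\dots,\Lambda_s$ have order at least $N^{s+1}$.

In general $G_j$ is also the Gram determinant of $\Lambda,A_{i_1},\dots,A_{i_j}$. So it
is invariant under $\xi\to\xi^{-1}$, and
\[
G_j(1)=\det(c_{i_ai_b})_{a,b=1}^j\cdot\Bigl(\frac{s-1}s-|\pi_j\varpi|^2\Bigr),
\]
where $\pi_j$ is the orthogonal projection to the span of
$\alpha_{i_1},\dots,\alpha_{i_j}$. For $j\ge s$ we have
$|\pi_j\varpi|^2\ge|\pi_s\varpi|^2=s/(s+1)$. Thus $G_j\ne0$ for all $j\ne s-1$.

With $G_{-1}=1$, the Newton polygon now gives
\[
\lambda_j\sim\frac{G_j}{G_{j-1}}\,t^{\nu_j}\quad(j\ne s-1,s),\qquad
\lambda_{s-1}\sim-\lambda_s\sim t^{(\nu_{s-1}+\nu_s)/2}.
\]
The estimate for $E_s$ implies $\sum_{j\le s}1/\lambda_j=o(1)$. Therefore
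\[
\lambda_{s-1}+\lambda_s\sim-\lambda_{s-1}\lambda_s/\lambda_{s-2}
\sim[2]\,t^{\nu_{s-1}+\nu_s-\nu_{s-2}}.
\]
Replace $\lambda_s$ by $\lambda_{s-1}+\lambda_s$. We obtain $l+1$ series of distinct
orders. Their leading coefficients $\varrho(\xi)\in{\mathbb Q}(\xi)$ are nonzero and
invariant under $\xi\to\xi^{-1}$.

The lowest order of a nontrivial linear relation would give
$\sum_kn_kf(x^k)=0$, with integers $n_k$ not all zero and
$f=(\xi-\xi^{-1})\varrho$ for one of these $\varrho$. Since $x$ is transcendental, this
would hold identically in $x$. But $f$ is not constant, as $f(\xi^{-1})=-f(\xi)$. The
first nonconstant terms of the $f(x^k)$ at $x=0$ then have distinct exponents, which
is a contradiction. This proves Theorem \ref{thm:simple}.

Two matrices which commute with a matrix with distinct eigenvalues commute with each
other. So Section \ref{sec:I1In} gives Theorem \ref{thm:II} on each ${\cal F}_d$ for
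generic parameters, and by continuity for all parameters.\QED

\section{Nonlocal Integrals of Motion $\cG_n$}

\subsection{Nonlocal Integrals of Motion}

Let $(c_{ij})_{i,j=0}^l$ now be any affine Cartan matrix. Here $q_1,\tau$ may be any
nonzero complex numbers with $|q_1|<1$ and $|\tau^2q_1|<1$, and we fix $q_1^{1/2}$.
Choose positive integers $d_i$ and vectors $\alpha_i\in{\mathbb R}^l$ with
$(\alpha_i,\alpha_j)=d_ic_{ij}$. Let $a=(a_j)$ be the primitive positive integer vector
with $\sum_ja_jc_{ji}=0$. We put
\[
Q_i=q_1^{d_i},\qquad Q_{ij}=q_1^{\min(d_i,d_j)},\qquad n_{ij}=\min(|c_{ij}|,|c_{ji}|).
\]
Let $S_0,\dots,S_l$ be exponentials of oscillators such that, for $y=w/z$ and $i\ne j$,
\[
\langle S_i(z),S_i(w)\rangle=(1-y)\frac{(\tau^2Q_iy;Q_i)_\infty}{(y/\tau^2;Q_i)_\infty},
\qquad
\langle S_i(z),S_j(w)\rangle=
\frac{(Q_{ij}^{1/2}y/\tau;Q_{ij})_\infty^{n_{ij}}}{(Q_{ij}^{1/2}\tau y;Q_{ij})_\infty^{n_{ij}}}.
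\]
On subdiagrams of finite type these are the oscillator parts of the screening currents
$S_i^+$ of \cite{FR}; see also \cite{KP}. For types $D,E$ and $d_i=1$ they are the
currents of Section 2. We set
\[
\omega_{ii}(y)=(y,1/y,\tau^2Q_iy,\tau^2Q_i/y;Q_i)_\infty,\qquad
\omega_{ij}(y)=(\tau Q_{ij}^{1/2}y,\tau Q_{ij}^{1/2}/y;Q_{ij})_\infty^{-n_{ij}}.
\]
Each integration variable $w_b$ has a colour $i(b)$, and ${\bf w}_i$ is the product of
the variables of colour $i$. By a theta function we mean a linear combination of the
series
\[
\vartheta(w)=\sum_{\lambda\in\lambda_0+\sum\Z\alpha_i}q_1^{(\lambda,\lambda)/2}
\prod_{i=0}^l(u_i{\bf w}_i)^{(\lambda,\alpha_i)/d_i},
\]
where $(\lambda_0,\alpha_i)\in d_i\Z$ for all $i$. It is invariant under the simultaneous
scaling ${\bf w}_j\to\zeta^{a_j}{\bf w}_j$, and
\begin{equation}\label{quasi}
\vartheta\big|_{{\bf w}_i\to Q_i{\bf w}_i}
=Q_i^{-1}\prod_j(u_j{\bf w}_j)^{-c_{ji}}\cdot\vartheta .
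\end{equation}

\begin{df}
Take $na_i$ variables of each colour $i$. The nonlocal integral of motion is the normally
ordered operator
\[
\cG_n(\vartheta)=\oint_{|w_b|=1}\cW,\qquad
\cW=\vartheta(w)\prod_{b<c}\omega_{i(b)i(c)}(w_b/w_c)\prod_bS_{i(b)}(w_b).
\]
In the setting of Section 2, $\cG_n^*(\vartheta^*)$ is defined by exchanging $q_1$ and
$q_2$ throughout.
\end{df}
For the simply laced types, normal ordering the integrands of \cite{JK1,JK2} gives $\cW$
up to a constant, with $q=q_1$ and $q^\beta=p$. The Gaussian factors of their theta
functions cancel against each other and against the zero modes. Here are the
{\bf main results} of this section.

\begin{thm}\label{thm:GG}
For every affine Cartan matrix, $[\cG_m(\vartheta),\cG_n(\vartheta')]=0$ for all $m,n$
and all theta functions $\vartheta,\vartheta'$.
\end{thm}
\begin{thm}\label{thm:IG}
For $D_l,E_6,E_7,E_8$, with $0<x<1$ and $0<{\rm Re}\,r<1$, we have
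\[
[\cI_m,\cG_n(\vartheta)]=[\cI_m,\cG_n^*(\vartheta^*)]
=[\cG_m(\vartheta),\cG_n^*(\vartheta^*)]=0\qquad(m,n\ge1).
\]
\end{thm}

\subsection{Proof of $[\cG_m,\cG_n]=0$}

We first prove a theta function identity. Put
\[
k_{ii}(y)=\frac1{\theta_{Q_i}(y/\tau)\,\theta_{Q_i}(1/(\tau y))},\qquad
k_{ij}(y)=\theta_{Q_{ij}}(Q_{ij}^{1/2}y)^{n_{ij}}\quad(i\ne j).
\]
For $i\ne j$ we have $-c_{ji}=n_{ij}d_i/\min(d_i,d_j)$. Hence, for all $i,j$,
\begin{equation}\label{kq}
k_{ij}(y)=k_{ij}(1/y),\qquad k_{ij}(Q_iy)=(-Q_i^{1/2}y)^{c_{ji}}k_{ij}(y).
\end{equation}

\begin{thm}\label{thm:theta}
Let $\nu,\nu'\in\N^{l+1}$ with $\nu-\nu'\in\Z a$, and take $\nu_i+\nu_i'$ variables of
colour $i$. Put
\[
L_\pm=\sum_J\vartheta(\tau^{\pm1}w_J)\,\vartheta'(\tau^{\mp1}w_{J^c})
\prod_{b\in J,\ c\notin J}k_{i(b)i(c)}(\tau^{\pm1}w_b/w_c),
\]
where $J$ runs over the subsets with $\nu_i$ elements of colour $i$, and
$w_J=(w_b)_{b\in J}$. Then $L_+=L_-$.
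\end{thm}
\pf
We use induction on the number of variables, for all $u$ at once. We may take $\tau$
generic. Put $E=L_+-L_-$ and $N_i=\sum_j\nu_jc_{ji}=\sum_j\nu'_jc_{ji}$. By (\ref{quasi})
and (\ref{kq}), the shift $w_b\to Q_iw_b$ of a variable of colour $i$ multiplies every
term by the same factor
\begin{equation}\label{mult}
Q_i^{-1}(-Q_i^{1/2}w_b)^{N_i}\prod_j(u_j{\bf w}_j)^{-c_{ji}}.
\end{equation}
Up to these shifts, the possible poles are simple ones at $w_c=w_b$ and $w_c=\tau^2w_b$,
for $b,c$ of the same colour $i$. The former are absent, because $E$ is symmetric in
$w_b,w_c$.

At the latter write $w_b=v/\tau$ and $w_c=\tau v$. The singular terms have $b\in J$,
$c\notin J$ in $L_+$, and $c\in J$, $b\notin J$ in $L_-$. They share the singular factor
$k_{ii}(\tau w_b/w_c)$. Any other variable $w_f$ meets $w_b,w_c$ through the factor
$k_{i\,i(f)}(w_f/v)$, whether or not $f\in J$. Both theta functions receive the argument
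$v$. So the residue of $E$ is a multiple of the function $E$ in which $\nu_i,\nu_i'$ are
lowered by one and $u_i$ is replaced by $vu_i$. By induction, $E$ is holomorphic.

For two variables of colour $i$, consider $f(\zeta)=E|_{w_b\to\zeta w_b,\,w_c\to w_c/\zeta}$.
It is holomorphic on ${\mathbb C}^\times$, and (\ref{mult}) gives
$f(Q_i\zeta)=(Q_i\zeta^2w_b/w_c)^{N_i}f(\zeta)$. Thus $f=0$ if $N_i>0$, and $f$ is constant
if $N_i=0$. If some $N_i>0$, then $\nu_i,\nu'_i\ge1$, so two such variables exist and
$E=0$.

Otherwise all $N_i$ vanish, since a positive linear combination of them is zero. Then
$\nu,\nu'\in\N a$, and $E$ depends only on ${\bf w}_0,\dots,{\bf w}_l$. Write
$E=\sum_\lambda E_\lambda{\bf w}^\lambda$. As $E$ is invariant under scaling all
variables, only exponents with $\sum_i\lambda_ia_i=0$ occur.

We compute $E_\lambda=\oint E\,{\bf w}^{-\lambda}$ over circles whose radii are distinct
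modulo $|q_1|^\Z$. For each $J$, the substitution $w_J\to\tau^{-2}w_J$ fixes
${\bf w}^{-\lambda}$ and the theta functions. It turns the $J$-th term of $L_+$ into that
of $L_-$. For $\tau$ near $1$ the contours cross no pole under this substitution. Hence
$E_\lambda=0$ for $\tau$ near $1$, and $E=0$ for all $\tau$ by analyticity.\QED

\noindent{\it Proof of Theorem \ref{thm:GG}.}~~
By analyticity we may assume $1<|\tau|<|q_1|^{-1/2}$. The contractions then have no pole
in $|y|\le1$, so a product of two operators $\cG$ is an integral over unit circles. We have
\[
\langle S_i(z),S_j(w)\rangle=\omega_{ij}(z/w)\,k_{ij}(\tau z/w).
\]
Symmetrize the integrands in the variables of each colour. Then
$\cG_m(\vartheta)\cG_n(\vartheta')$ and $\cG_n(\vartheta')\cG_m(\vartheta)$ are given by
the formula for $\cG_{m+n}$, with the theta function replaced by the same constant times
$L_+$ and $L_-$ respectively. Here $\nu=ma$ and $\nu'=na$. Theorem \ref{thm:theta}
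concludes the proof.\QED

\subsection{Proof of $[\cI_m,\cG_n]=[\cG_m,\cG_n^*]=0$}

We show that $[\cI_1,\cG_n]=0$. The cancellation is of the same kind as in the
Dyson--Schwinger equations of \cite{N}. Let $\rho=\prod_b\rho_{i(b),w_b}$. Every monomial
$m$ of $\cT$ satisfies $\sum_ia_i\deg_{Y_i}m=0$, so the powers of $\tau$ in (\ref{YS})
cancel. Hence
\[
[\cI_1,\cG_n]=\oint\cW\sum_{z\in{\mathbb C}^\times}{\rm Res}\,\rho(\cT(z)).
\]
Put the $w_b$ on circles with distinct radii in $(x^{1/2},1)$. By analyticity we may then
take $r$ so small that multiplying one radius by $q_1^\epsilon$, $|\epsilon|\le2$,
preserves these conditions. The poles $z\in q_1^{\pm1/2}x^\Z w_b$ belonging to different
$b$ are then distinct.

Fix $b$, of colour $i$, and let $\rho'$ be $\rho$ without its $b$-th factor. We have
\[
\frac{\omega_{ii}(q_1^{1/2}y)}{\omega_{ii}(q_1^{-1/2}y)}=\frac{\phi(xy)\phi(y/x)}{y^2},
\qquad
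\frac{\omega_{ij}(q_1^{1/2}y)}{\omega_{ij}(q_1^{-1/2}y)}=-\frac y{\phi(y)}\quad(j\sim i).
\]
There are $2na_i$ variables of colours adjacent to $i$. Together with (\ref{quasi}), this
gives
\begin{equation}\label{shift}
\cW\big|_{w_b=q_1^{-1/2}v}=\rho'(A_i(v))\,\cW\big|_{w_b=q_1^{1/2}v}.
\end{equation}
In the residues at $z\in q_1^{\mp1/2}x^\Z w_b$ substitute $w_b=q_1^{\pm1/2}v$, and move $v$
back to the original circle of $w_b$. No pole is crossed, since the residues are singular
only where a ratio of two variables lies in $x^\Z\cup q_1^{\pm1}x^\Z\cup xq_1^\N$. By
(\ref{shift}), the contribution of $b$ is
\[
\oint\cW\big|_{w_b=q_1^{1/2}v}\sum_{z\in x^\Z v}{\rm Res}\,
\rho'\Bigl(\rho_{i,q_1^{1/2}v}(\cT(z))+A_i(v)\rho_{i,q_1^{-1/2}v}(\cT(z))\Bigr).
\]
This sum of residues does not change when terms of $\cT$ are shifted by powers of $\mu$.
So it vanishes for every $i$, by Proposition \ref{prop:T}(2) and (\ref{reg}).

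The current $\cT$ is symmetric in $q_1,q_2$, so $[\cI_1,\cG_n^*]=0$ as well. Theorem
\ref{thm:IG} now follows from Section \ref{sec:I1In}, Theorem \ref{thm:simple} and
continuity.\QED

\section{The Deformed Virasoro Algebra at $s=2$}

We now use Section 2 with a single node and $C(\xi)=\xi+\xi^{-1}$. Thus $\mu=p^2$, and
\[
T(z)=Y(z)+Y(z/p)^{-1}
\]
is the deformed Virasoro current of \cite{SKAO}, called $T^{DV}$ in \cite{FKSW}. In Section
\ref{sec:simple} we now have $M(\xi)=(u+u^{-1})/[2]$. So $\cI_1=\oint T$ has simple spectrum
on ${\cal F}_d$ for generic $(x,r)$, whenever $u+u^{-1}\ne0$.

\subsection{Local and Nonlocal Integrals of Motion}

Up to constants, the local integrals of \cite[Section 5]{FKSW} are
\[
\cI_n^{DV}=\oint_{|z_j|=1}\Phi_n^V,\quad
\Phi_n^V=\prod_{j<k}h^V(z_k/z_j)\,T(z_1)\star\dots\star T(z_n),\quad
h^V(y)=\frac{\theta_\mu(y)\theta_\mu(q_1y)}{\theta_\mu(py)\theta_\mu(y/q_2)}.
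\]
Let $\omega(y)=(y,1/y,py,p/y;q_1)_\infty$ and $\eta=(q_1,p;q_1)_\infty^{-2}$. Let
$\vartheta(y)=\sum_kq_1^{k^2/4}(uy)^k$, summed over the even or over the odd integers. We set
\[
J_n(\zeta)=\oint\cW_n,\qquad
\cW_n=\frac{\prod_{a<b}\omega(z_a/z_b)\,\omega(w_a/w_b)}{\prod_{a,b}\omega(z_a/w_b)}\,
\vartheta\Bigl(\zeta\prod_{a=1}^n\frac{z_a}{w_a}\Bigr)\prod_{a=1}^n\frac{S(z_a)}{S(w_a)}.
\]
The contours are $|z_a|=R$ and $|w_a|=1$, with $R<1$ close to $1$.

\begin{df}
The nonlocal integrals of motion $\cG_n^V$ are defined by the formal series
\[
\sum_{n\ge0}\cG_n^V\,t^n=\sum_{n\ge0}\frac{(t/\eta)^n}{n!^2}\,J_n\bigl(\sqrt{1-t}\,\bigr).
\]
We define $\cG_n^{V*}$ by exchanging $q_1$ and $q_2$.
\end{df}

\begin{thm}\label{thm:V}
The operators $\cI_n^{DV},\cG_n^V,\cG_n^{V*}$, for all $n$ and both choices of $\vartheta$,
commute with each other.
\end{thm}
This contains the commutativity in \cite[Conjecture 5.1]{FKSW}. It suffices to show that
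$\cI_n^{DV}$ and $\cG_n^V$ commute with $\cI_1$.

\subsection{Proof of $[\cI_1,\cI_n^{DV}]=0$}

The ratio $h^V/h$ is invariant under $y\to1/y$, so $\Phi_n^V$ is symmetric. Also
$h^V(1/y)=h^V(y/q_1)$, so (\ref{ell}) holds for $e=1/h^V$ with the same proof. By
(\ref{block}), the only pole of $T(z)\star T(w)$ in $|w/z|\le1$ is a simple one at $w=pz$,
and its residue is a scalar. Moving $z_0$ as in Section \ref{sec:I1In}, we find that
$[\cI_1,\cI_n^{DV}]$ is proportional to
\[
\oint\Phi_{n-1}^V(z_1,\dots,z_{n-1})\oint_{|z|=1}
\Bigl(\prod_kh^V(z_k/z)-\prod_kh^V\bigl(z_k/(q_1z)\bigr)\Bigr).
\]
This vanishes, since $h^V$ has no pole in $1\le|y|\le1/|q_1|$.\QED

\subsection{Proof of $[\cI_1,\cG_n^V]=0$}

Put $Y^\pm=\oint Y(z)^{\pm1}$, so that $\cI_1=Y^++Y^-$. We claim that
\begin{equation}\label{rec}
\zeta^2[Y^+,J_n]+[Y^-,J_n]=\eta\,n^2\,[Y^-,J_{n-1}].
\end{equation}
Multiplying by $(t/\eta)^n/n!^2$, summing over $n$ and putting $\zeta^2=1-t$ then gives the
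assertion.

The commutator $[Y^\pm,J_n]$ is the integral of $\cW_n$ times the sum of the residues of
$\cY(z)^{\pm1}$, where $\cY(z)=Y(z)\prod_a\phi(z_a/z)/\phi(w_a/z)$. Let $\cY'$ omit the factor
of the variable under consideration, and put $\delta=\tau-\tau^{-1}$. As in (\ref{shift}),
\[
\frac{\cW_n|_{z_1=q_1^{-1/2}v}}{\cW_n|_{z_1=q_1^{1/2}v}}=\zeta^2\cY'(xv)\cY'(v/x),\qquad
\frac{\cW_n|_{w_1=q_1^{1/2}v}}{\cW_n|_{w_1=q_1^{-1/2}v}}=\zeta^2\cY'(xv)\cY'(v/x).
\]
So $z_1$ and $w_1$ contribute to the left side of (\ref{rec}) the terms
\[
\delta\Bigl(\oint_{|z_1|=R/q_1}-\oint_{|z_1|=R}\Bigr)\frac{\cW_n}{\cY'(z_1/\tau)},\qquad
\delta\Bigl(\oint_{|w_1|=1}-\oint_{|w_1|=q_1}\Bigr)\frac{\cW_n}{\cY'(\tau w_1)},
\]
integrated over the other variables. The only poles between the circles are the simple ones
at $z_1=w_b$ and at $w_1=z_b$. We have $1/\omega(y)\sim-\eta/(1-y)^2$ as $y\to1$. Hence the
residues are
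\[
\frac\eta\delta\,\frac{\cW_{n-1}}{\cY(w_b/\tau)}\qquad\mbox{and}\qquad
-\frac\eta\delta\,\frac{\cW_{n-1}}{\cY(\tau z_b)},
\]
where $\cW_{n-1}$ and $\cY$ are formed from the other $2n-2$ variables. The circle of radius
$1/\tau$ encloses all poles of $\cY^{-1}$ in ${\mathbb C}^\times$, and the circle of radius
$\tau R$ encloses none. So the $z_a$ contribute $\eta n^2Y^-J_{n-1}$ in total, and the $w_a$
contribute $-\eta n^2J_{n-1}Y^-$. This proves (\ref{rec}) and Theorem \ref{thm:V}.\QED

\noindent{\bf Example}~~
In \cite{FKSW} it is proposed to integrate $\cW_n$ at $\zeta=1$ over interlaced circles
$|z_1|<|w_1|<|z_2|<\cdots$, without correction terms. This fails already for $n=2$. Call the
integral $J_2'$. The residue at $z_2=w_1$ gives $J_2'=J_2-\eta\,\partial_\zeta J_1-2\eta J_1$ at
$\zeta=1$. By (\ref{rec}),
\[
[\cI_1,J_2']=-2\eta\,[Y^+,J_1].
\]
If this were zero, $J_1$ would commute with $u^{-1}Y^++uY^-$. The latter operator generically
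has simple spectrum, and it commutes with the involution $y_k\to-y_k$. So $J_1$ would be even
in the oscillators. But the coefficient of $y_{-1}^2y_2$ in $J_1$ is a nonzero multiple of
$\oint f\vartheta$, where $f(y)=(y-1)^2(y^{-2}-1)/\omega(y)$. The function $f$ is neither even
nor odd, since it has a pole at $q_1$ and none at $-q_1$. Hence this coefficient is nonzero for
generic $u$.

\end{document}
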